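# Univalence and function extensionality in axiomatic type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In intensional type theory, univalence implies function extensionality. Van den Berg and Den Besten asked whether this remains true in axiomatic type theory, where computation rules are only propositional equalities. We show that it does not. The implication fails even if we add the $\eta$-axiom, pushouts and excluded middle, and make the computation rules of $=$, $1$, $\Sigma$ and $\mathbb N$ definitional.

We then show that the failure can be repaired. From pushouts and natural numbers we define a second $\Pi$-type former, logically equivalent to the given one, which satisfies function extensionality and for which the universes remain univalent. Hence function extensionality is conservative over axiomatic homotopy type theory for first-order statements. The proof treats a model as a path category, and rests on a representability theorem that turns weak dependent products into genuine ones with no truncation hypothesis.

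## 1 Introduction and motivation

Homotopy type theory obtains two extensionality principles from one axiom: by a theorem of Voevodsky, *univalence (UA)* implies *function extensionality (FE)* [27, Section 4.9]. The proof computes under a binder. It identifies $\lambda x.\,\mathsf{id}(f\,x)$ with $\lambda x.\,f\,x$, a step justified by definitional equality.

*Axiomatic type theory (ATT)*, also called objective or weak type theory, has no definitional equality. Each computation rule is replaced by a term of an $=$-type. This blocks Voevodsky's proof, because rewriting under a $\lambda$ along a propositional equality is itself an instance of FE. Van den Berg and Den Besten therefore asked whether univalence still implies FE in this setting [2, Section 1]. The answer matters for the scope of the theory, since FE is a hypothesis of conservativity theorems for ATT [26, 29] and of internal language theorems with $\Pi$-types [10, 20].

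We answer the question in the negative and identify the rules on which the implication depends. With $=$, $1$, $\Sigma$ and $\mathbb N$ computing definitionally, the situation is:

| Rules for $\Pi$ | no $\eta$ | $\eta$-axiom |
|---|---|---|
| $\beta$-axiom | UA does not imply FE | UA does not imply FE |
| $\beta$-rule | UA does not imply FE | UA implies FE (Voevodsky [28]) |

This leaves a second question. The axioms for $\Pi$ do not determine a type up to equivalence, so some *other* type might be an extensional product. We prove that one always exists if the theory has pushouts:

| Syntax (without FE) | Semantics |
|---|---|
| axiomatic $=,1,\Sigma,\Pi$ | finite limits and weak dependent products |
| the same with $0$, $\mathbb N$ and pushouts | locally Cartesian closed $\infty$-category |

Both results use the viewpoint of Otten and Spadetto [23], in which a model of ATT is described by its display maps and its equivalences, and axiomatic type formers become homotopical conditions. For $\Pi$-types the condition is that a comparison map is essentially surjective, while FE says that it is an equivalence. For the negative result, we attach data to terms that the equivalences cannot detect but $\lambda$ can. For the positive result, we construct the missing type using only the equivalences, and then make it stable under substitution.

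**Our contribution.** We prove that (a) FE is independent of univalent ATT (Theorem 9), (b) extensional products are definable in ATT with pushouts (Theorems 16 and 19), and (c) FE is conservative over this theory for first-order statements (Corollary 20).

**Related work.** The closest result is due to Cavallo and Höfer [9]. They keep the definitional rules for $\Pi$ and show that a weakening of univalence does not imply FE. We keep the full univalence axiom and weaken the rules for $\Pi$. Garner [13] compared such rules in the absence of univalence. The idea of refuting FE by tagging functions with a Boolean comes from Boulier, Pédrot and Tabareau [7]; their tags refute $\eta$ as well. The weights with which we recover $\eta$ are inspired by the backward maps in Von Glehn's polynomial model [14], which also underlies [9].

Carboni and Rosolini [8] obtain dependent products from weak ones by passing to an exact completion, and Van den Berg and Moerdijk [3] do so for path categories. These constructions change the category and produce set-level objects. Ours stays in the given model and applies to all types. The familiar derivation of FE from an interval [27, Lemma 6.3.2] is unavailable, as it needs definitional computation.

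Our representability argument is related to Freyd's initial object theorem in the form given by Nguyen, Raptis and Schrade [21], and is dual in spirit to Shulman's use of idempotents [24, 25]. The colimit of weakly constant maps comes from the constructions of propositional truncation by Van Doorn [12] and Kraus [17].

**Structure of the paper.** Section 2 fixes the syntax, and Section 3 collects what we need about path categories. Section 4 constructs the countermodels. Section 5 constructs extensional products semantically, and Section 6 turns them into a derived type former. The appendices contain the remaining rules and two proofs.

## 2 Syntax

We write $\mathsf T$ for axiomatic type theory with $=$, $0$, $1$, $\Sigma$, $\mathbb N$, $\Pi$, pushouts, and universes $U_0,U_1,\dots$; see Appendix A. Binary sums are pushouts over $0$.

We distinguish maps from functions. A *map* from $A$ to $B$ over $\Gamma$ is a term $\Gamma,x:A\vdash e(x):B$. A *function* is a term of a $\Pi$-type. A *homotopy* of maps is a term $\Gamma,x:A\vdash h(x):e(x)=e'(x)$, and a *homotopy equivalence* is a map with an inverse up to homotopy. Neither notion involves $\Pi$.

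The $\Pi$-types have abstraction $\lambda x.b$, application $f\cdot a$, and the *$\beta$-axiom*, a term of $(\lambda x.b)\cdot a=b[a/x]$. We consider four optional principles:

- the *$\beta$-rule*: this equation holds definitionally;
- the *$\eta$-axiom*: there is a term of $f=\lambda x.f\cdot x$;
- the *$\xi$-axiom*: a homotopy from $b$ to $b'$ gives a term of $\lambda x.b=\lambda x.b'$;
- *FE*: the canonical map from $f=g$ to $\Pi_{x:A}(f\cdot x=g\cdot x)$ is a homotopy equivalence.

FE implies the $\eta$- and $\xi$-axioms. Together these two imply that pointwise equal functions are equal.

**Definition 1 (Univalence).** For a function $f:A\to B$, put
$$\mathsf{isEquiv}(f):=\big(\Sigma_{g:B\to A}\Pi_{x:A}\,g\cdot(f\cdot x)=x\big)\times\big(\Sigma_{g:B\to A}\Pi_{y:B}\,f\cdot(g\cdot y)=y\big),$$
and let $A\simeq B$ be $\Sigma_f\,\mathsf{isEquiv}(f)$. For $X,Y:U_i$, path induction gives a map $\mathsf{idtoeqv}$ from $X=Y$ to $\mathsf{El}\,X\simeq\mathsf{El}\,Y$. The axiom UA asserts $\mathsf{isEquiv}(\lambda p.\,\mathsf{idtoeqv}(p))$ for every $i$.

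The two *variants* of UA use half adjoint equivalences or contractible fibres instead [27, Chapter 4]. Without FE we do not assume that the three statements are equivalent.

**Lemma 2.** Assume UA or one of its variants. Then every homotopy equivalence $e$ from $\mathsf{El}\,X$ to $\mathsf{El}\,Y$ is homotopic to transport along some $p:X=Y$.

*Proof.* The passage from a homotopy inverse to any of the three notions of equivalence is pointwise path algebra. Abstracting the resulting terms, and correcting them by $\beta$-axioms, gives a term $(\lambda e,w)$ of $\mathsf{El}\,X\simeq\mathsf{El}\,Y$. By UA it equals some $\mathsf{idtoeqv}(p)$. By path induction, the function underlying $\mathsf{idtoeqv}(p)$ agrees pointwise with transport along $p$. ∎

**Definition 3 (First-order types).** An expression is *$\Pi$-free* if it does not mention $\Pi$, its term formers, its codes, UA or FE. The *first-order* types are generated from the $\Pi$-free types in $\Pi$-free contexts by $\times$, $+$, $\to$, and the quantifiers $\Sigma_{x:D}$ and $\Pi_{x:D}$ with $D$ $\Pi$-free.

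Every sentence of arithmetic is first-order. So is excluded middle for the propositions in $U_i$.

## 3 Path categories

**Definition 4 (Model).** A *model* is a contextual category with choices for the type formers that are strictly stable under re-indexing. Morphisms of models preserve all this structure.

The telescopes over a context $\Gamma$ form a model $\mathcal C(\Gamma)$, and re-indexing along $\sigma:\Delta\to\Gamma$ is a morphism $\mathcal C(\Gamma)\to\mathcal C(\Delta)$. The syntax of a theory is its initial model.

A *path category* [3] is a category of fibrant objects in which the equivalences satisfy 2-out-of-6 and the trivial fibrations have sections. We write $L\mathcal C$ for the $\infty$-category obtained by inverting the equivalences. We use the following known results.

**Theorem 5.** Let $\mathcal C$ be a model of $\mathsf T$.

1. $\mathcal C$ is a path category. Its fibrations are the composites of display maps, up to isomorphism. Its equivalences are the homotopy equivalences, and its $=$-types are path objects. Every fibration is equivalent over its base to a display map [1, 23].
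2. The homotopy category of $L\mathcal C$ is the quotient of $\mathcal C$ by homotopy [3, Section 2].
3. $L\mathcal C$ has finite limits, and $\mathcal C\to L\mathcal C$ preserves the terminal object and pullbacks of fibrations. The functor $L(\mathcal C(\Gamma))\to(L\mathcal C)_{/\Gamma}$ is an equivalence, under which re-indexing corresponds to pullback [11, Sections 7.5 and 7.6].

For a type $D$ in context $\Delta$, let $\mathsf{Tm}(\Delta,D)$ be the space of sections of $\Delta.D\to\Delta$ in $L\mathcal C$. We often leave re-indexing implicit.

**Lemma 6 (Spaces of terms).**

1. The components of $\mathsf{Tm}(\Delta,D)$ are the terms of $D$ modulo propositional equality.
2. The space of paths from $d$ to $d'$ is $\mathsf{Tm}(\Delta,d=d')$.
3. Under this identification, transport, concatenation and the action of terms on paths agree up to homotopy with the corresponding operations on spaces.

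*Proof.* For (1), apply Theorem 5(2) to $\mathcal C(\Delta)$ and use Theorem 5(3). For (2), the path object of $D$ becomes the diagonal of $D$ in $(L\mathcal C)_{/\Delta}$, and mapping spaces preserve limits.

For (3), consider the generic instance of an operation. Its two versions are sections of one fibration over a path object extended by parameters. They agree on reflexivity by the $\beta$-axiom. The reflexivity map is an equivalence, and remains so after pullback along the fibration of parameters. Hence the two sections are homotopic. ∎

**Definition 7 (Ray).** Let $\mathcal E$ be an $\infty$-category with finite limits and finite colimits. Its finite colimits are *universal* if the pullback functors between slices preserve them. A *ray* is an endomorphism $s:N\to N$ whose coequaliser with the identity is terminal.

If $\mathcal E$ has universal finite colimits and a ray, then so does each of its slices.

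**Proposition 8.** For every model $\mathcal C$ of $\mathsf T$, the $\infty$-category $L\mathcal C$ has universal finite colimits, computed by $0$ and the pushout types. The successor on $\mathbb N$ is a ray.

The proof is in Appendix B. It does not use $\Pi$-types or universes.

## 4 Tagged functions and weighted terms

In this section we work in ZFC with infinitely many inaccessible cardinals.

**Theorem 9 (Independence).** There are models $\mathcal S_1$ and $\mathcal S_2$ of $\mathsf T$ with the following properties.

1. Both satisfy UA, its two variants and excluded middle. In both, the computation rules for $=$, $1$, $\Sigma$ and $\mathbb N$ are definitional.
2. $\mathcal S_1$ satisfies the $\beta$-rule and the $\xi$-axiom, and $\mathcal S_2$ satisfies the $\eta$-axiom.
3. Both contain two pointwise equal functions $1\to\mathbb N$ whose $=$-type is empty.

We start from the simplicial model $\mathcal S$ [15], in its presentation by local universes [19]. Contexts are iterated extensions of the point, types present Kan fibrations, and terms are sections. It models intensional type theory with definitional $\beta$ and $\eta$ for $\Pi$ and $\Sigma$, FE, univalent universes, excluded middle [16] and pushouts [18]. We take $2$ and $\mathbb N$ to be discrete simplicial sets.

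Each universe is closed under pushouts up to equivalence. Indeed, the pushout of the generic small span has essentially small fibres, so a minimal subfibration of it is small.

We tag only those functions that play no role in the statement of univalence.

**Definition 10 (Tagged products).** In $\mathcal S$, put
$$\Phi:=\mathsf{isContr}(A)\times\neg\,\mathsf{isProp}(\Sigma_AB),\qquad \Pi^\sharp_AB:=(\Pi_AB)\times(\Phi\to2).$$
Since $\Phi$ is a proposition, $\pi_0(\Gamma.\Phi)$ is a subset of $\pi_0\Gamma$. We call its elements the *marked* components.

A term of $\Pi^\sharp_AB$ is thus a term $f$ of $\Pi_AB$ together with a *tag* $t$, a $\{0,1\}$-valued function on the marked components. Over a marked component $\gamma$ the type $A$ is contractible, so exactly one component $\hat\gamma$ of $\Gamma.A$ lies over $\gamma$. The universes of $\mathcal S$ are closed under $\Pi^\sharp$.

The model $\mathcal S_1$ is $\mathcal S$ with $\Pi^\sharp$ in place of $\Pi$. Application ignores the tag, and abstraction sets it to $0$. The $\beta$-rule is immediate, and the $\xi$-axiom follows from FE in $\mathcal S$.

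For the $\eta$-axiom, abstraction must recover the tag of $F$ from the term $F\cdot x$. We store this information in a part of the term on which types do not depend. Let $\Lambda$ be the endomorphism ring of a free abelian group of countably infinite rank, and let $|\Gamma|$ be the length of a context.

**Definition 11 (Weighted terms).** The contexts and types of $\mathcal S_2$ are those of $\mathcal S$. A term in context $\Gamma$ is a pair $(a,u)$, where $a$ is a term of $\mathcal S$ and the *weight* $u$ is a function $\pi_0\Gamma\to\Lambda^{1\times|\Gamma|}$. A morphism $\Delta\to\Gamma$ is a pair $(\sigma,S)$, where $\sigma$ is a morphism of $\mathcal S$ and $S:\pi_0\Delta\to\Lambda^{|\Gamma|\times|\Delta|}$. Re-indexing is
$$A[\sigma,S]:=A[\sigma],\qquad (a,u)[\sigma,S]:=\big(a[\sigma],\ \delta\mapsto u(\sigma\delta)\,S(\delta)\big),$$
and composition is defined by the same formula. Identities have matrix $I$, display maps have matrix $(I\ \,0)$, and the last variable has weight $(0,\dots,0,1)$.

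This is a contextual category: matrix multiplication is associative, and a morphism into $\Gamma.A$ splits into a morphism into $\Gamma$ and a term, given by the last row. The weakening of $(\sigma,S)$ by a type has the block diagonal matrix $\operatorname{diag}(S,1)$.

**Proposition 12.** $\mathcal S_2$ is a model of $\mathsf T$ and the $\eta$-axiom, with $\Pi$-types $\Pi^\sharp$. The computation rules for $=$, $1$, $\Sigma$ and $\mathbb N$ can be made definitional.

*Proof.* Interpret each operation other than those for $\Pi$ by applying the operation of $\mathcal S$ to the underlying terms, and giving the result weight $0$. This is stable under re-indexing. It is well typed because types only see underlying terms. No equations need checking, since $\mathsf T$ has none. Appendix B gives other weights for $=$, $1$, $\Sigma$ and $\mathbb N$, which make their computation rules definitional.

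Two terms with the same underlying term are now propositionally equal, by reflexivity. So the weights are invisible to the equivalences of the path category.

For $\Pi$, write $\bar t$ for the extension of a tag by $0$ to all of $\pi_0\Gamma$. Define
$$((f,t),u)\cdot(a,w):=(f\,a,\ \bar t\,w),\qquad \lambda(b,v):=((\lambda b,t_v),\ 0).$$
Here $t_v(\gamma)$ is $0$ if the last entry of $v(\hat\gamma)$ is zero, and $1$ otherwise.

Application is stable because $\Phi$ is stable and the formula is linear in $w$. Abstraction is stable because multiplication by $\operatorname{diag}(S,1)$ does not change the last entry of a row.

The two sides of the $\beta$-axiom have the same underlying term. For the $\eta$-axiom, let $F=((f,t),u)$. The weight of $F\cdot x$ is $(0,\dots,0,\bar t\,)$, so $\lambda x.F\cdot x$ has underlying term $(f,t)$. Reflexivity therefore proves both axioms. ∎

Write $\mathsf{isEquiv}^\sharp$ and $\simeq^\sharp$ for the types formed with $\Pi^\sharp$, for any of the three notions of equivalence. They contain no abstraction, so they are the same in $\mathcal S_1$ and $\mathcal S_2$.

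**Lemma 13.** Forgetting tags is an equivalence from $A\simeq^\sharp B$ to $A\simeq B$ in $\mathcal S$. Moreover, $\mathsf{isEquiv}^\sharp(f,t)$ is inhabited whenever $f$ is an equivalence.

*Proof.* We reason in the homotopy type theory of $\mathcal S$. Forgetting tags sends $\mathsf{isEquiv}^\sharp(f,t)$ to $\mathsf{isEquiv}(f)$. So assume that $f$ is an equivalence. It suffices to refute $\Phi$ for $A\to B$ and for every product occurring in $\mathsf{isEquiv}^\sharp(f,t)$, since all the types of tags are then contractible.

There are two kinds of product. In the first, the domain is a fibre of $f$ and the codomain is an $=$-type of that fibre. Both are contractible, so $\Phi$ fails.

In the second, the domain is $A$ or $B$. If $\Phi$ held, both $A$ and $B$ would be contractible. The codomain is built from them by $=$, $\Sigma$ and products of the first kind, so it would be contractible too. This contradicts $\Phi$. ∎

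*Proof of Theorem 9.* We have already shown (2) and the definitional rules.

In either model, compose $\mathsf{idtoeqv}$ with the map that forgets tags. By path induction the result is homotopic to the $\mathsf{idtoeqv}$ of $\mathcal S$. So $\mathsf{idtoeqv}$ is an equivalence by Lemma 13 and 2-out-of-3. The second part of Lemma 13 now gives UA, and likewise its variants.

The $\Pi$-free expressions have the same underlying interpretation in all three models, and there are maps in both directions between $\Pi$ and $\Pi^\sharp$. By induction the same first-order types are inhabited. This gives excluded middle.

Finally, $\Phi$ holds for $1\to\mathbb N$. The constant function $0$ with tag $0$ and the constant function $0$ with tag $1$ are pointwise equal, but lie in different components. ∎

## 5 From weak products to strong products

In these countermodels an extensional product exists, although $\Pi$ does not denote it. We now show that this is so in every model of $\mathsf T$.

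Let $\mathcal E$ be a small $\infty$-category with finite limits, universal finite colimits and a ray $s:N\to N$. We identify its objects with representable presheaves of spaces. The *telescope* of $e:W\to W$ is the coequaliser in $\mathcal E$ of
$$1,\ s\times e\ :\ N\times W\rightrightarrows N\times W.$$

**Lemma 14 (Retracts).** Let $F$ be a presheaf and $W$ an object, with maps $i:F\to W$ and $p:W\to F$ such that $pi\simeq1$. Then $F$ is represented by the telescope of $ip$.

*Proof.* For an endomorphism $u$ of a presheaf $X$, let $K(X,u)$ be the coequaliser of $1$ and $u$ in presheaves. Given $u:X\to Y$ and $v:Y\to X$, we have
$$K(X,vu)\simeq K(Y,uv).$$
To see this, fix $Z$ and consider the space of maps $x:X\to Z$ and $y:Y\to Z$ with homotopies $x\simeq yu$ and $y\simeq xv$. Contracting $y$ with the second homotopy gives $\operatorname{Map}(K(X,vu),Z)$. Contracting $x$ with the first gives $\operatorname{Map}(K(Y,uv),Z)$.

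Let $T$ be the telescope of $ip$. Taking $u=1\times p$ and $v=s\times i$, we obtain
$$T\longleftarrow K(N\times W,\ s\times ip)\ \simeq\ K(N\times F,\ s\times1)\longrightarrow F.$$
We claim that $\operatorname{Map}(-,Z)$ inverts both arrows for every representable $Z$. For the left arrow this is the universal property of $T$. The right arrow is a retract of $K(N\times W,s\times1)\to W$. That map is inverted because, by universality, $W$ is the coequaliser of $1$ and $s\times1$ in $\mathcal E$.

The claim extends to retracts of representables. So $T$ and $F$ corepresent the same functor on the full subcategory of such retracts. Both belong to this subcategory, and hence $T\simeq F$. ∎

Call a map of presheaves a *cover* if it is surjective on components at every object.

**Theorem 15 (Representability).** Let $F$ be a presheaf on $\mathcal E$ that sends finite colimits to limits. Suppose there are covers $p:W\to F$ and $R\to W\times_FW$ with $W$ and $R$ representable. Then $F$ is represented by the telescope of an endomorphism of $W$.

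*Proof.* Let $\mathcal D:=\mathcal E_{/F}$. By the hypothesis on $F$ it has finite colimits, computed in $\mathcal E$. For $X$ in $\mathcal D$, put $M(X):=\operatorname{Map}_{\mathcal D}(X,W)$. This is a fibre of $\operatorname{Map}(X,W)\to F(X)$, so it is nonempty.

*Step 1: a weakly constant endomorphism.* Let $q:W\to Q$ be the coequaliser in $\mathcal D$ of the two projections $R\rightrightarrows W$. Choose $r\in M(Q)$ and put $e:=rq$. Two points $x,y\in M(X)$ give a map $X\to W\times_FW$, which lifts to $R$. Therefore
$$ex\simeq ey\quad\text{in }\mathcal D\qquad\text{for all }X\text{ and all }x,y\in M(X).\tag{$*$}$$

*Step 2: its colimit is $F$.* For $n\ge0$ the tensor $S^n\otimes X$ is a finite colimit in $\mathcal D$, and
$$M(S^n\otimes X)\simeq\operatorname{Map}(S^n,M(X)).$$
Apply $(*)$ to any map $S^n\to M(X)$ and a constant map. This shows that the former becomes homotopic to a constant map after composition with $e$. Since spheres are compact, the colimit of
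$$M(X)\xrightarrow{e}M(X)\xrightarrow{e}\cdots$$
is contractible.

Let $W_\infty$ be the colimit of $W\xrightarrow eW\xrightarrow e\cdots$ in presheaves over $F$. The contractible spaces above are the fibres of $W_\infty(X)\to F(X)$. Hence $W_\infty\to F$ is an equivalence.

*Step 3: $F$ is a retract of $W$.* Taking $x=e$ and $y=1$ in $(*)$ gives $ee\simeq e$ in $\mathcal D$. A cocone on a sequence consists of a map at each stage and a homotopy for each transition, with no further coherence. So the maps $e:W\to W$ form a cocone, which induces a map $W_\infty\to W$ over $F$. By Step 2 this gives a section of $p$, and Lemma 14 applies. ∎

The colimit in Step 2 is taken over the external natural numbers and need not exist in $\mathcal E$. It only serves to produce the retraction.

For maps $B\to A\to\Gamma$ in $\mathcal E$, consider the presheaf
$$F_{A,B}(X):=\operatorname{Map}_{/A}(X\times_\Gamma A,\ B)$$
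on $\mathcal E_{/\Gamma}$. We say that $\mathcal E$ has *weak dependent products* if each $F_{A,B}$ is covered by a representable.

**Theorem 16.** An $\infty$-category with finite limits, universal finite colimits, a ray and weak dependent products is locally Cartesian closed. More precisely, if $W\to F_{A,B}$ is a cover by a representable, then the dependent product is the telescope of an endomorphism of $W$ over $\Gamma$.

*Proof.* We apply Theorem 15 to $F=F_{A,B}$ in $\mathcal E_{/\Gamma}$. By universality, $F$ sends finite colimits to limits.

Let $\Theta:=W\times_\Gamma W$, and let $E$ be the equaliser over $A$ of the two evaluation maps $\Theta\times_\Gamma A\rightrightarrows B$. A lift of $X\to\Theta$ to $W\times_FW$ is a homotopy between the two induced maps $X\times_\Gamma A\to B$ over $A$. Equivalently, it is a lift of $X\times_\Gamma A\to\Theta\times_\Gamma A$ to $E$. So, over $\Theta$, the presheaf $W\times_FW$ is $F_{\Theta\times_\Gamma A,\,E}$. By hypothesis this is covered by a representable. ∎

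Universality cannot be omitted. The ordinary category of topological spaces has weak dependent products [8] and is not Cartesian closed.

We return to a model $\mathcal C$ of $\mathsf T$, with a type $A$ in context $\Gamma$ and a type $B$ in context $\Gamma.A$. A *strong product* is a type $P$ in context $\Gamma$ with a term
$$\Gamma,f:P,x:A\vdash\mathsf{ev}(f,x):B$$
such that $\mathsf{Tm}(\Delta,P)\to\mathsf{Tm}(\Delta.A,B)$ is an equivalence for every $\Delta\to\Gamma$. In other words, $P$ represents $F_{A,B}$, so it is unique up to homotopy equivalence. A type is *$i$-small* if it is homotopy equivalent to $\mathsf{El}\,X$ for some $X:U_i$.

**Corollary 17.** Strong products exist in every model of $\mathsf T$. They are $i$-small if $A$ and $B$ are.

*Proof.* By Lemma 6, abstraction and the $\beta$-axiom make application a cover $\Pi_AB\to F_{A,B}$. Proposition 8 and Theorem 16 give a representing object, which by Theorem 5 is equivalent to a display map.

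If $A$ and $B$ are $i$-small, replace them by decodings of codes. Then $W=\Pi_AB$ is $i$-small. So is its telescope, which is built from $W$ by $\mathbb N$, $\Sigma$, $0$ and pushouts. ∎

To move strong products between models, we describe them by finitely many terms. The next lemma is a version of Den Besten's observation that fullness suffices [4].

**Lemma 18.** The pair $(P,\mathsf{ev})$ is a strong product if and only if the following terms exist.

1. For $w:\Pi_AB$, a term $l(w):P$, and for $x:A$ a term of $\mathsf{ev}(l(w),x)=w\cdot x$.
2. For $f,g:P$ and $h:\Pi_{x:A}\,\mathsf{ev}(f,x)=\mathsf{ev}(g,x)$, a term $\mathsf{ext}(h):f=g$, and for $x:A$ a term of $\mathsf{ap}_{\mathsf{ev}(-,x)}(\mathsf{ext}(h))=h\cdot x$.

Consequently, morphisms of models preserve strong products.

*Proof.* If $P$ is strong, the terms are obtained from Lemma 6, by lifting a point or a path in the generic context of each clause.

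Conversely, substitute abstractions for $w$ and $h$. By the $\beta$-axiom, every point of $\mathsf{Tm}(\Delta.A,B)$ lifts to $\mathsf{Tm}(\Delta,P)$, and so does every path between the images of two points. Hence, in $\mathcal D=(L\mathcal C_{/\Gamma})_{/F_{A,B}}$, the space $\operatorname{Map}_{\mathcal D}(X,P)$ is nonempty and connected for every $X$. Applying this to all $S^n\otimes X$ shows that it is contractible. ∎

## 6 Strictification and conservativity

Corollary 17 specifies products only up to equivalence. We make them strictly stable by choosing them once, for generic parameters. This is in the spirit of local universes [19] and generic contexts [5].

**Theorem 19 (Definability of extensional products).** In $\mathsf T$ there is a derived type former $\Pi^\bullet$ with the following properties.

1. It satisfies the rules for axiomatic $\Pi$-types, and FE.
2. There are maps in both directions between $\Pi_AB$ and $\Pi^\bullet_AB$ that commute with application up to homotopy.
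3. Every universe is closed under $\Pi^\bullet$.
4. UA for $\Pi$, or either of its variants, implies UA for $\Pi^\bullet$.

*Proof.* Let $\mathcal G$ be the initial model of $\mathsf T$ extended by a closed type $\mathbf A$ and a type $\mathbf B$ over it. Choose a strong product $(P,\mathsf{ev})$ of these in $\mathcal G$, together with the terms of Lemma 18.

For types $A,B$ over $\Gamma$ in any model $\mathcal C$, there is a unique morphism $\mathcal G\to\mathcal C(\Gamma)$ that sends $\mathbf A,\mathbf B$ to $A,B$. Define $\Pi^\bullet_AB$ and its application as the images of $P$ and $\mathsf{ev}$. By uniqueness of the morphism, these choices commute strictly with re-indexing. By Lemma 18, each of them is a strong product.

(1) Put $\lambda^\bullet x.b:=l(\lambda x.b)$. Its $\beta$-axiom is the composite of the homotopy in Lemma 18(1) and the $\beta$-axiom for $\Pi$. For $f,g:\Pi^\bullet_AB$ in context $\Delta$, strongness and Lemma 6 give equivalences
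$$\mathsf{Tm}(\Delta,f=g)\ \simeq\ \mathsf{Tm}(\Delta.A,\ f\cdot x=g\cdot x)\ \simeq\ \mathsf{Tm}\big(\Delta,\ \Pi^\bullet_{x:A}\,f\cdot x=g\cdot x\big).$$
Their composite is induced by the canonical map of FE. By the Yoneda lemma and Theorem 5, that map is a homotopy equivalence. Choosing its inverse and homotopies in $\mathcal G$ makes them stable.

(2) Take $l$ and $f\mapsto\lambda x.\,\mathsf{ev}(f,x)$.

(3) Extend $\mathsf T$ by generic codes $X:U_i$ and $x:\mathsf{El}\,X\vdash Y(x):U_i$. In its initial model, $\Pi^\bullet_{\mathsf{El}X}\mathsf{El}\,Y$ is $i$-small by Corollary 17. Choose a code and a homotopy equivalence there, and instantiate them as above.

(4) Write $\simeq^\bullet$ for the type of Definition 1 formed with $\Pi^\bullet$. By strongness, $\mathsf{Tm}(\Delta,A\simeq^\bullet B)$ is the space of morphisms $A\to B$ over $\Delta$ equipped with a left and a right inverse. For an invertible morphism the space of such data is contractible. So two terms of $A\simeq^\bullet B$ are equal as soon as their underlying maps are homotopic.

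We conclude with a standard retraction argument [22]. Apply Lemma 2 in the context $X,Y:U_i,\ e:\mathsf{El}\,X\simeq^\bullet\mathsf{El}\,Y$. This gives $\mathsf{ua}(e):X=Y$, and the previous paragraph gives $\mathsf{idtoeqv}^\bullet(\mathsf{ua}(e))=e$.

Over $X:U_i$, the type $\Sigma_Y(\mathsf{El}\,X\simeq^\bullet\mathsf{El}\,Y)$ is therefore a retract of the contractible type $\Sigma_Y(X=Y)$, and so is contractible. By 2-out-of-3, $\mathsf{idtoeqv}^\bullet$ is an equivalence. By Theorem 5 it has a homotopy inverse over $X,Y$. Abstracting this inverse and its homotopies with $\lambda^\bullet$ proves UA. ∎

Parts (1) and (2) do not use universes, and hold with the same proof if they are omitted from $\mathsf T$.

**Corollary 20 (Conservativity).** There is an interpretation of $\mathsf T+\mathrm{UA}+\mathrm{FE}$ in $\mathsf T+\mathrm{UA}$ that fixes every $\Pi$-free expression. The two theories inhabit the same first-order types, and prove the same $\Pi$-free types homotopy equivalent. The same holds without UA on both sides.

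*Proof.* Equip the initial model of $\mathsf T+\mathrm{UA}$ with $\Pi^\bullet$ in place of $\Pi$. By Theorem 19 it is then a model of $\mathsf T+\mathrm{UA}+\mathrm{FE}$. Initiality gives an interpretation $(-)^\bullet$, which fixes $\Pi$-free expressions because the other operations are unchanged.

For first-order $\varphi$, induction and Theorem 19(2) give maps in both directions between $\varphi$ and $\varphi^\bullet$. So a proof of $\varphi$ with FE yields one without it. Finally, $(-)^\bullet$ preserves $=$-types, and hence homotopy equivalences. ∎

## 7 Conclusion

Univalence does not imply function extensionality in axiomatic type theory. Voevodsky's theorem needs both the definitional $\beta$-rule and the $\eta$-axiom. Nevertheless, axiomatic homotopy type theory can do without FE as an axiom: pushouts and natural numbers make extensional products definable, and the universes are univalent with respect to them. Results about axiomatic theories that assume FE [6, 26] can thus be approached through the interpretation of Corollary 20.

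Our construction uses pushouts in an essential way. We do not know whether univalence without any higher inductive types makes extensional products definable.

## A The remaining rules

All rules are available in any context. The rules for $1$ and $\Sigma$ are the axiomatic ones of [23, Appendix A], and $0$ has its usual eliminator.

**$=$-types.** We use based path induction. For a type $D$ over $x':A,\ \chi:a=x'$ and a term $d:D[a,\mathsf{refl}]$, there is a section $\mathsf{ind}_d$ of $D$ and a term of $\mathsf{ind}_d(\mathsf{refl})=d$. We write $p_*$ for transport and $p\ast q$ for concatenation.

**Natural numbers.** Let $D$ be a type over $\mathbb N$, with $d_0:D(0)$ and $x:\mathbb N,\ y:D(x)\vdash d_1(x,y):D(\mathsf{succ}\,x)$. Then there is a section $\mathsf{ind}$ of $D$, with terms of
$$\mathsf{ind}(0)=d_0,\qquad\mathsf{ind}(\mathsf{succ}\,n)=d_1(n,\mathsf{ind}(n)).$$

**Pushouts.** For maps $f:C\to A$ and $g:C\to B$ there is a type $P$, with maps $\mathsf{inl}:A\to P$ and $\mathsf{inr}:B\to P$, and a homotopy $\mathsf{glue}(c):\mathsf{inl}(fc)=\mathsf{inr}(gc)$. A *dependent cocone* in a type $D$ over $P$ consists of
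$$l(a):D(\mathsf{inl}\,a),\qquad r(b):D(\mathsf{inr}\,b),\qquad h(c):\mathsf{glue}(c)_*\,l(fc)=r(gc).$$
For each dependent cocone there is a section $z$ of $D$, homotopies $\beta_l(a):z(\mathsf{inl}\,a)=l(a)$ and $\beta_r(b):z(\mathsf{inr}\,b)=r(b)$, and a term of
$$\mathsf{apd}_z(\mathsf{glue}(c))\ast\beta_r(gc)\ =\ \mathsf{ap}_{\mathsf{glue}(c)_*}(\beta_l(fc))\ast h(c).$$

**Universes.** Each $X:U_i$ has a decoding $\mathsf{El}\,X$. For each of $=$, $0$, $1$, $\Sigma$, $\mathbb N$, $\Pi$ and pushouts, applied to decodings of codes in $U_i$, there is a code in $U_i$ with a homotopy equivalence between its decoding and the result. In the same sense, $U_i$ and each $\mathsf{El}\,X$ with $X:U_i$ have codes in $U_{i+1}$.

## B Proofs

### Proof of Proposition 8

In an $\infty$-category with finite limits, an object $P$ is initial if every morphism into it has a section. Indeed, let $n\ge-1$ and consider a map $S^n\to\operatorname{Map}(P,Y)$, where $S^{-1}$ is empty. It corresponds to a morphism $P\to Y^{S^n}$. A section of the pullback of the diagonal $Y\to Y^{S^n}$ extends the given map over the disc. Hence $\operatorname{Map}(P,Y)$ is contractible.

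Cocones under a fixed diagram in $L\mathcal C$ form an $\infty$-category with finite limits, computed on the vertices. So we may apply this criterion to them.

*The initial object.* By Theorem 5, a morphism into $0$ is equivalent to a display map. This has a section by elimination.

*Pushouts.* Every span in $L\mathcal C$ is equivalent to a span $A\leftarrow C\to B$ of maps between closed types. Let $P$ be its pushout type, and consider a morphism of cocones into $P$. We may assume that its underlying map is a display map $P.D\to P$. The remaining data form a point of
$$\mathsf{Tm}(A,D[\mathsf{inl}])\ \times_{\mathsf{Tm}(C,\,D[\mathsf{inr}\circ g])}\ \mathsf{Tm}(B,D[\mathsf{inr}]),$$
where the left map is re-indexing along $f$ followed by transport along $\mathsf{glue}$.

By Lemma 6, this point is represented by a dependent cocone $(l,r,h)$. Elimination gives $z\in\mathsf{Tm}(P,D)$. By Lemma 6 again, the three $\beta$-axioms form a path from the image of $z$ to $(l,r,h)$. Together these are a section in the $\infty$-category of cocones.

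*Universality.* The argument applies to every model $\mathcal C(\Gamma)$, so $0$ and the pushout types compute the finite colimits of $(L\mathcal C)_{/\Gamma}$. Re-indexing preserves these types. By Theorem 5(3), pullback therefore preserves finite colimits.

*The ray.* A cocone under $1,\mathsf{succ}:\mathbb N\rightrightarrows\mathbb N$ is a closed type $D$ with terms $y(n):D$ and $\kappa(n):y(n)=y(\mathsf{succ}\,n)$. A section of its morphism to the terminal cocone consists of a point $d:D$, paths $\theta(n):d=y(n)$, and terms of
$$\theta(\mathsf{succ}\,n)=\theta(n)\ast\kappa(n).$$
Take $d:=y(0)$ and define $\theta$ by induction, starting from reflexivity. The required terms are the $\beta$-axiom. ∎

### The definitional rules in Proposition 12

The underlying terms are those of $\mathcal S$, where the rules hold. It remains to choose weights.

*$=$- and $1$-types.* Give the constructor weight $0$, and give an eliminator the weight of its premise $d$. This premise lives in the ambient context, so both sides of the computation rule have the same weight.

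*$\Sigma$-types.* A free abelian group of countably infinite rank is isomorphic to its own square. Hence $\Lambda$ contains elements $i_0,i_1,p_0,p_1$ with
$$p_0i_0=p_1i_1=1,\qquad p_0i_1=p_1i_0=0,\qquad i_0p_0+i_1p_1=1.$$
Give the pair of terms with weights $u$ and $v$ the weight $i_0u+i_1v$. Give the projections of a term with weight $w$ the weights $p_0w$ and $p_1w$. The displayed equations give the $\beta$- and $\eta$-rules. The eliminator is defined by substituting the projections.

*Natural numbers.* Give $0$ weight $0$, and give $\mathsf{succ}\,n$ the weight of $n$. Let $d_0$ have weight $u$ and let $n$ have weight $w$. Let $d_1$ have weight $(v,v_x,v_y)$, where $v_x$ and $v_y$ are the last two entries.

Fix a component $\gamma$ of $\Gamma$. Let $\gamma_j$ be the component of $\Gamma.\mathbb N.D$ that contains the image of $\gamma$ under $(j,\mathsf{ind}(j))$. Put
$$\rho_0:=u(\gamma),\qquad\rho_{j+1}:=v(\gamma_j)+v_x(\gamma_j)\,w(\gamma)+v_y(\gamma_j)\,\rho_j.$$
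Since $\mathbb N$ is discrete, $n$ has a constant value $k$ on $\gamma$. Give $\mathsf{ind}(n)$ the weight $\rho_k$ at $\gamma$. Then $\mathsf{ind}(0)$ has weight $u$, and $\mathsf{ind}(\mathsf{succ}\,n)$ has weight $\rho_{k+1}$, which is the weight of $d_1(n,\mathsf{ind}(n))$.

Each of these formulas commutes with right multiplication by the matrix of a morphism. For $\mathbb N$ this follows by induction on $j$, since weakening leaves $v_x$ and $v_y$ unchanged. So all the operations are stable under re-indexing. ∎
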